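\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title,toc]{appendix}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\AB}{AB}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator{\Span}{span}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{IntroTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\theoremstyle{remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Above--below Ramsey numbers and stretched Chebyshev systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
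\maketitle

\begin{abstract}
The above--below Ramsey number $\AB^{(d)}(k)$, studied by Chen and Pohoata in \cite{CP}, is the number of points needed to find $k$ points of cyclic order type in a sequence in $\RR^d$ whose projection to $\RR^{d-1}$ already has cyclic order type. The known bounds place it between a double exponential and a tower of height $d$. We show that it is doubly exponential in a power of $k$ in every dimension $d\geq 3$.
The main step is a structure theorem: every cyclic sequence of length $2^{n^{O(1)}}$ contains $n$ points on which, in suitable projective coordinates, all ratios of consecutive coordinates grow geometrically. We then show that this property can be restored after adjoining an arbitrary new coordinate, at the cost of one exponential.
More generally, if only a projection along $r$ coordinates, onto at least a plane, is cyclic, the Ramsey number is a tower of height at least $r+1$ and at most $r+2$, whatever the ambient dimension.
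\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{ES} Erd\H{o}s and Szekeres prove that a long sequence of points in general position in the plane has a long subsequence in convex position. The analogue of convex position in $\RR^d$ is the order type of the cyclic polytope. A sequence $p_1,\ldots,p_N$ in $\RR^d$ is called \emph{generic} if the determinants
\begin{equation}
\label{eq:orientation}
\det\begin{pmatrix}1&1&\cdots&1\\ p_{a_0}&p_{a_1}&\cdots&p_{a_d}\end{pmatrix},\qquad a_0<a_1<\cdots<a_d,
\end{equation}
are nonzero, and \emph{cyclic} (or order-type homogeneous) if in addition they all have the same sign. Let $\OT_d(k)$ be the least $N$ such that every generic sequence of length $N$ in $\RR^d$ has a cyclic subsequence of length $k$.

Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. For $d\geq2$ it is known that
\[
\OT_d(k)=\twr_d(\Theta(k)).
\]
The upper bound is due to Suk \cite{Suk}, and the lower bound to B\'ar\'any, Matou\v{s}ek and P\'or \cite{BMP}, building on \cite{EMRS}.

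The question we study is how much of this tower is needed for the last dimension alone. Suppose that the projection of the sequence to $\RR^{d-1}$ is already cyclic. For any $d+1$ of the points, the simplex on the even-numbered points and the simplex on the odd-numbered points have projections which meet in a single point, and the sign of \eqref{eq:orientation} records which simplex passes above the other. The \emph{above--below number} $\AB^{(d)}(k)$ of \cite{CP} is the least $N$ which guarantees $k$ points for which the answer is always the same.

For $d=3$ this number is $2^{2^{\Theta(k)}}$, by \cite{Suk} and a construction of Eli\'a\v{s} and Matou\v{s}ek \cite{EM}. For $d\geq4$ the best upper bounds of which we are aware are towers of height $d$, as if there were no hypothesis on the projection. In this article we show that the height does not grow at all.

\begin{IntroTheorem}
For every $d\geq3$ there are $c,C>0$ such that for all large $k$
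\[
2^{2^{ck}}\leq \AB^{(d)}(k)\leq 2^{2^{k^C}}.
\]
\end{IntroTheorem}

This is the case $r=1$ of Theorem~\ref{thm:main}, which treats sequences that become cyclic after forgetting $r$ coordinates. We determine the number of exponentials in $\AB^{(d)}(k)$, and make no attempt to find the best exponent $C$.

In \S\ref{sec:systems} we replace a sequence of points by the space of affine functions on it. A cyclic sequence then becomes a Chebyshev system. We call a basis $w_1,\ldots,w_m$ of such a space \emph{stretched} on a set of points if the $w_i$ are positive there and each ratio $w_{i+1}/w_i$ at least doubles from one point to the next. Constructing such a basis one function at a time would cost an exponential for each function. In \S\ref{sec:stretching} we show that for a cyclic sequence a single exponential pays for all of them.

\begin{IntroTheorem}
For every $d$ there is $C$ such that every cyclic sequence of length $2^{n^C}$ in $\RR^d$ contains $n$ points on which some basis of the affine functions is stretched.
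\end{IntroTheorem}

This is Theorem~\ref{thm:stretch}. In \S\ref{sec:adjoining} we prove that an arbitrary function can be adjoined to a stretched system at the cost of one more exponential (Theorem~\ref{thm:adjoin}). In \S\ref{sec:main} we combine the two statements and prove the lower bounds.

\begin{Remark}
The above--below colouring of $(d+1)$-tuples is a monotone colouring, or signotope. Balko \cite{Balko} showed that the Ramsey numbers of abstract monotone colourings of $(d+1)$-tuples are towers of height $d$. So monotonicity alone cannot prove our theorem, and for $d\geq4$ the colourings which come from geometry behave very differently from the abstract ones.
\end{Remark}

The closest earlier works are \cite{CP} and \cite{EM}. Chen and Pohoata compare $\AB^{(d)}$ with the monotone Ramsey numbers and with the higher-order Erd\H{o}s--Szekeres function of \cite{EM}. The latter is the special case in which the projected points lie on the moment curve, so our upper bound applies to it as well. On the moment curve all the coordinates are powers of one parameter, and they are stretched as soon as that parameter is. A general cyclic sequence has no such parameter, which is the reason for \S\ref{sec:stretching}.

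Passing to a fast growing subsequence after a change of coordinates is the method of Bukh and Matou\v{s}ek \cite{BM} for sequences of numbers. Stretched sequences of vectors appear, under the name pseudo-geometric, in work on Tverberg partitions \cite{BLN,Por}, and the existence of such subsequences, without our bounds, goes back to P\'or \cite{Por}.

Two ingredients of \S\ref{sec:stretching} have counterparts in the theory of Hitchin representations. The masses of boxes are discrete versions of the cross ratios and currents of \cite{Labourie,MZ}, and the last step in the proof of Theorem~\ref{thm:stretch} is analogous to the collar lemmas of \cite{LZ,BP}. We prove what we need directly.

\subsection{Notations and conventions}

Throughout, $Y$ is a finite linearly ordered set, and its subsets carry the induced order. For $I,J\subset Y$ we write $I<J$ if $\max I<\min J$. For subsets $I,I'$ of the same size we write $I\preceq I'$ if, for every $i$, the $i$-th element of $I$ is at most the $i$-th element of $I'$.

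The letters $c,C$ in bounds denote positive constants which depend only on the dimension or rank, and which may change from one statement to another. The parameter $n$ is always at least $2$. Logarithms are to base $2$.

The proof of the upper bound is self-contained. The elementary Ramsey lemmas and the determinant criterion which it uses are proved in the appendices.

\section{Cyclic systems and stretched bases}
\label{sec:systems}

\subsection{Systems of functions}

\begin{Definition}
A \emph{system of rank $m$} on $Y$ is an $m$-dimensional space $V$ of functions $Y\to\RR$. Given a basis $f_1,\ldots,f_m$ and a subset $S=\{a_1<\cdots<a_m\}$, put
\[
\Delta(S)=\det\big(f_j(a_i)\big)_{i,j=1}^m.
\]
The system is \emph{generic} if all the $\Delta(S)$ are nonzero, and \emph{cyclic} (or a Chebyshev system) if in addition they have the same sign.
\end{Definition}

Both properties are independent of the basis, and pass to subsets of $Y$ with at least $m$ elements. A nonzero function in a generic system of rank $m$ has at most $m-1$ zeros.

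\begin{Example}
A generic sequence in $\RR^d$, with coordinate functions $x_1,\ldots,x_d$, gives the generic system $\Span(1,x_1,\ldots,x_d)$ of rank $d+1$ on its index set. The system is cyclic exactly when the sequence is.
\end{Example}

We will use the three-term Pl\"ucker relation in the following form. Let $|U|=m-2$, and write $[ab]=\Delta(U\cup\{a,b\})$. For $a<a'<b<b'$ outside $U$ we have
\begin{equation}
\label{eq:plucker}
[ab]\,[a'b']=[aa']\,[bb']+[ab']\,[a'b].
\end{equation}

\subsection{Stretched bases}

\begin{Definition}
A system $V$ is \emph{stretched on} $Z\subset Y$ if it has a basis $w_1,\ldots,w_m$ which is positive on $Z$ and satisfies
\[
\frac{w_{i+1}(b)}{w_i(b)}\geq 2\,\frac{w_{i+1}(a)}{w_i(a)}\qquad\text{for all $a<b$ in $Z$ and all $1\leq i<m$.}
\]
\end{Definition}

It is enough to check this for consecutive elements of $Z$. It follows that $w_j/w_i$ at least doubles from each point to the next whenever $i<j$.

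\begin{Example}
The polynomials of degree less than $m$ are stretched on $\{1,2,4,\ldots,2^N\}$, with basis $1,x,\ldots,x^{m-1}$.
\end{Example}

\begin{Lemma}
\label{lem:stretchedcyclic}
Let $u=\lceil\log m!\rceil$, where $m\geq2$. If a system of rank $m$ is stretched on a set of $uk$ points, $k\geq m$, then it is cyclic on $k$ of them.
\end{Lemma}

\begin{proof}
Keep every $u$-th point. For $a<b$ among the remaining points and $i<l$ we have $w_i(a)w_l(b)\geq m!\,w_l(a)w_i(b)$. By Lemma~\ref{lem:dominant}, $\det(w_j(a_i))>0$ whenever $a_1<\cdots<a_m$.
\end{proof}

\section{Stretching a cyclic system}
\label{sec:stretching}

This section is devoted to the following statement.

\begin{Theorem}
\label{thm:stretch}
For every $m\geq2$ there is $C$ such that every cyclic system of rank $m$ on at least $2^{n^C}$ points is stretched on some set of $n$ points.
\end{Theorem}

\begin{Example}
An exponential is needed already for $m=2$. Let $V=\Span(1,x)$ on $\{1,\ldots,N\}$, and suppose that it is stretched on $a_1<\cdots<a_n$, $n\geq4$. Put $\rho_i=w_2(a_i)/w_1(a_i)$. Since $w_2/w_1$ is a fractional linear function of $x$, it preserves cross ratios, and so
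\[
N^2\geq\frac{(\rho_{n-1}-\rho_2)(\rho_n-\rho_1)}{(\rho_2-\rho_1)(\rho_n-\rho_{n-1})}\geq 2^{n-3}-1.
\]
\end{Example}

Fix a cyclic system $V$ of rank $m$ on $Y$, and a basis for which all the $\Delta(S)$ are positive. For disjoint $I,J$ with $|I|+|J|=m$ we write $\Delta(I,J)=\Delta(I\cup J)$.

\subsection{Boxes and their masses}

\begin{Definition}
Let $1\leq\ell<m$. An \emph{$\ell$-box} is a quadruple $(I,I';J,J')$, where $I\preceq I'$ are $\ell$-subsets of $Y$, $J\preceq J'$ are $(m-\ell)$-subsets, and $I'<J$. Its \emph{mass} is
\[
\mu(I,I';J,J')=\log\frac{\Delta(I,J)\,\Delta(I',J')}{\Delta(I,J')\,\Delta(I',J)}.
\]
The box \emph{contains} the box $(I_0,I_0';J_0,J_0')$ if $I\preceq I_0\preceq I_0'\preceq I'$ and $J\preceq J_0\preceq J_0'\preceq J'$.
\end{Definition}

\begin{Example}
For $V=\Span(1,x)$ on a subset of $\RR$, a box is a pair of disjoint intervals $[a,a']$ and $[b,b']$, and its mass is $\log\frac{(b-a)(b'-a')}{(b'-a)(b-a')}$.
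\end{Example}

\begin{Lemma}
\label{lem:mass}
The mass is additive in each of its two pairs of arguments; that is,
\[
\mu(I,I'';J,J')=\mu(I,I';J,J')+\mu(I',I'';J,J')\qquad\text{for }I\preceq I'\preceq I'',
\]
and similarly for the second pair. It is nonnegative. Consequently the mass of a box is at least the mass of any box which it contains.
\end{Lemma}

\begin{proof}
Additivity is immediate from the formula. One can pass from $I$ to $I'$ by repeatedly replacing the last element in which they differ by its successor in $Y$, and likewise from $J$ to $J'$. By additivity we may therefore assume that $I'$ is obtained from $I$ by replacing $a$ with $a'$, and $J'$ from $J$ by replacing $b$ with $b'$, where $a<a'<b<b'$. Let $U$ consist of the other $m-2$ elements. By \eqref{eq:plucker},
\[
\mu(I,I';J,J')=\log\frac{[ab][a'b']}{[ab'][a'b]}=\log\left(1+\frac{[aa'][bb']}{[ab'][a'b]}\right)>0.\qedhere
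\]
\end{proof}

\subsection{Twists}

\begin{Notation}
Cut $Y$ into groups of $m$ consecutive points, discarding fewer than $m$ points at the end. Let $X$ be the ordered set of groups. For $x\in X$ let $I_\ell(x)$ be the first $\ell$ points of $x$, and $J_\ell(x)$ the last $m-\ell$ points of $x$. For $x\leq x'<y\leq y'$ in $X$ put
\[
\mu_\ell(x,x';y,y')=\mu\big(I_\ell(x),I_\ell(x');J_\ell(y),J_\ell(y')\big).
\]
\end{Notation}

One can picture such a box as a thick chord joining the interval $[x,x']$ to the interval $[y,y']$. The next definition describes a family of heavy chords which cross pairwise.

\begin{Definition}
An \emph{$\ell$-twist of length $t$} is a sequence
\[
x_1<x_1'\leq x_2<x_2'\leq\cdots\leq x_t<x_t'\;<\;y_1<y_1'\leq y_2<y_2'\leq\cdots\leq y_t<y_t'
\]
in $X$ such that $\mu_\ell(x_i,x_i';y_i,y_i')\geq1$ for all $i$.
\end{Definition}

\begin{Proposition}
\label{prop:twist}
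There is $T$, depending only on $m$, such that every $\ell$-twist has length less than $T$.
\end{Proposition}

\begin{proof}
Let $r=2^m$, $s=\lceil\log (r+1)!\rceil$ and $T=rs$. Suppose that there is a twist of length $T$. Put $u_0=x_1$, $v_0=y_1$, and $u_i=x'_{is}$, $v_i=y'_{is}$ for $1\leq i\leq r$. The box $(u_{i},u_{i+1};v_{i},v_{i+1})$ contains $s$ boxes of the twist, whose left intervals do not overlap. By Lemma~\ref{lem:mass} its mass is at least $s$.

Consider the positive $(r+1)\times(r+1)$ matrix
\[
A_{ij}=\Delta\big(I_\ell(u_i),J_\ell(v_j)\big),\qquad 0\leq i,j\leq r.
\]
For $j,l>i$ we have
\[
\log\frac{A_{ii}A_{jl}}{A_{il}A_{ji}}=\mu_\ell(u_i,u_j;v_i,v_l)\geq\mu_\ell(u_i,u_{i+1};v_i,v_{i+1})\geq \log (r+1)!.
\]
By Lemma~\ref{lem:dominant}, $A$ is invertible.

On the other hand, for $I<J$ the Laplace expansion along the first $\ell$ rows writes $\Delta(I,J)$ as a sum of $\binom m\ell$ terms, each a function of $I$ times a function of $J$. Hence $A$ has rank at most $\binom m\ell\leq r$, a contradiction.
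\end{proof}

We now use this bound to find many boxes of small mass.

\begin{Proposition}
\label{prop:light}
Let $q=4n-1$, and suppose that $|X|\geq(4n)^{(4n)^{mT}}$. Then there are $z_0<z_1<\cdots<z_q$ in $X$ such that
\[
\mu_\ell(z_0,z_i;z_{i+2},z_q)<1\qquad\text{for all $1\leq\ell<m$ and $1\leq i\leq q-3$.}
\]
\end{Proposition}

\begin{proof}
For $a<b<c$ in $X$ let $\tau_\ell(a,b,c)$ be the greatest length $t$ of an $\ell$-twist with
\[
a\leq x_1,\qquad x_t'\leq b,\qquad c\leq y_1,
\]
or $0$ if there is none. These conditions become weaker when $a$ decreases, $b$ increases or $c$ decreases. So $\tau_\ell$ is monotone in the sense of Definition~\ref{def:monotone}, and by Proposition~\ref{prop:twist} it is less than $T$. By Corollary~\ref{cor:several} there are $z_0<\cdots<z_q$ on whose triples each $\tau_\ell$ is constant, say equal to $t_\ell$.

Suppose that $\mu_\ell(z_0,z_i;z_{i+2},z_q)\geq1$. Since $\tau_\ell(z_i,z_{i+1},z_q)=t_\ell$, there is an $\ell$-twist of length $t_\ell$, possibly empty, whose left intervals lie in $[z_i,z_{i+1}]$ and whose right intervals start at or after $z_q$. Place the box $(z_0,z_i;z_{i+2},z_q)$ in front of it. Since $z_{i+1}<z_{i+2}$, the result is an $\ell$-twist, and it shows that $\tau_\ell(z_0,z_{i+1},z_{i+2})\geq t_\ell+1$. This contradicts the constancy of $\tau_\ell$.
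\end{proof}

\subsection{Proof of Theorem~\ref{thm:stretch}}

For $C$ large enough Proposition~\ref{prop:light} applies. Let $\alpha_1<\cdots<\alpha_m$ be the points of the group $z_0$, and $\beta_1<\cdots<\beta_m$ the points of the group $z_q$.

\begin{Construction}
For $1\leq i\leq m$ and $a\in Y$ let $w_i(a)$ be the determinant whose rows are the values of the fixed basis of $V$ at the points
\[
\alpha_1,\ldots,\alpha_{i-1},\;a,\;\beta_{i+1},\ldots,\beta_m,
\]
in this order. For $1\leq j\leq n$ choose a point $a_j$ in the group $z_{4j-3}$.
\end{Construction}

Each $w_i$ belongs to $V$ and is positive on $\{a_1,\ldots,a_n\}$. We have $w_i(\alpha_j)=0$ for $j<i$ and $w_i(\alpha_i)\neq0$, so the $w_i$ form a basis of $V$. We claim that this basis is stretched on $\{a_1,\ldots,a_n\}$.

Fix $\ell<m$ and $j<n$, and put $a=a_j$, $b=a_{j+1}$, $\alpha=\alpha_\ell$, $\beta=\beta_{\ell+1}$. We use the bracket notation for
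\[
U=\{\alpha_1,\ldots,\alpha_{\ell-1},\beta_{\ell+2},\ldots,\beta_m\},
\]
so that $w_{\ell+1}(x)=[\alpha x]$ and $w_\ell(x)=[x\beta]$ for $x=a,b$. Consider the $\ell$-box
\begin{align*}
I&=\{\alpha_1,\ldots,\alpha_{\ell-1},\alpha\}=I_\ell(z_0), & I'&=\{\alpha_1,\ldots,\alpha_{\ell-1},a\},\\
J&=\{b,\beta_{\ell+2},\ldots,\beta_m\}, & J'&=\{\beta,\beta_{\ell+2},\ldots,\beta_m\}=J_\ell(z_q).
\end{align*}
All of $I'$ precedes the group $z_{4j-2}$, and all of $J$ follows the group $z_{4j}$. Hence $I'\preceq I_\ell(z_{4j-2})$ and $J_\ell(z_{4j})\preceq J$. By Lemma~\ref{lem:mass} and Proposition~\ref{prop:light},
\[
\log\frac{[\alpha b][a\beta]}{[\alpha\beta][ab]}=\mu(I,I';J,J')\leq\mu_\ell(z_0,z_{4j-2};z_{4j},z_q)<1.
\]
The relation \eqref{eq:plucker} for $\alpha<a<b<\beta$ now gives
\[
[\alpha a][b\beta]=[\alpha b][a\beta]-[\alpha\beta][ab]<\tfrac12\,[\alpha b][a\beta].
\]
This says that $w_{\ell+1}(b)/w_\ell(b)>2\,w_{\ell+1}(a)/w_\ell(a)$, as required. \qed

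\section{Adjoining a function to a stretched system}
\label{sec:adjoining}

We now add a function about which nothing is assumed except general position.

\begin{Theorem}
\label{thm:adjoin}
For every $m\geq1$ there is $C$ with the following property. Let $V$ be a system of rank $m$ which is stretched on $Y$, and let $g:Y\to\RR$ be such that $V+\RR g$ is generic of rank $m+1$. If $|Y|\geq2^{n^C}$, then $V+\RR g$ is stretched on some set of $n$ points.
\end{Theorem}

Fix a stretched basis $w_1,\ldots,w_m$ of $V$. The new basis element will be $\pm(g-p)$ for some $p\in V$, and the point is to choose all the coefficients of $p$ at the same time. Note that $g-p$ has at most $m$ zeros for every $p\in V$.

\subsection{Separated sets}

\begin{Definition}
Let $p\in V$ and $h=g-p$. A set $Z\subset Y$ is \emph{$p$-separated} if $h$ has no zero on $Z$ and, for each $j$, the values of $|h|/w_j$ at any two points of $Z$ differ by a factor of at least $2$.
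\end{Definition}

\begin{Lemma}
\label{lem:separated}
Let $M=2n^{m+1}$. If there is a $p$-separated set of size $M$ for some $p$, then $V+\RR g$ is stretched on a set of $n$ points.
\end{Lemma}

\begin{proof}
Pass to $n^{m+1}$ points on which $h=g-p$ has constant sign. For $a<b$, the indices $j$ for which $|h|/w_j$ increases from $a$ to $b$ form an initial segment $\{1,\ldots,i\}$, $0\leq i\leq m$, because each $w_{j+1}/w_j$ is increasing. Give the pair $(a,b)$ the colour $i$. By Lemma~\ref{lem:path} there are $n$ points whose consecutive pairs all have the same colour $i$. Along them $|h|/w_i$ (if $i\geq1$) and $w_{i+1}/|h|$ (if $i<m$) at least double at each step. So $w_1,\ldots,w_i,\pm h,w_{i+1},\ldots,w_m$ is a stretched basis.
\end{proof}

For the rest of this section we assume:
\begin{equation}
\tag{$*$}\label{eq:star}
\text{there is no $p$-separated set of size $M$, for any $p\in V$.}
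\end{equation}
By Lemma~\ref{lem:separated} it suffices to deduce that $|Y|<2^{n^C}$.

\begin{Definition}
A \emph{$p$-shell} is a set of the form
\[
\{a\in Y:\ \gamma/2<|g(a)-p(a)|/w_j(a)<2\gamma\},\qquad 1\leq j\leq m,\quad \gamma>0.
\]
\end{Definition}

\begin{Lemma}
\label{lem:shells}
For every $p\in V$, all but at most $m$ points of $Y$ are covered by $mM$ or fewer $p$-shells.
\end{Lemma}

\begin{proof}
Let $h=g-p$, and let $Z$ be a $p$-separated set which is maximal under inclusion. Then $|Z|<M$. By maximality, every point at which $h\neq0$ lies in the shell with parameters $j$ and $\gamma=|h(z)|/w_j(z)$, for some $j$ and some $z\in Z$.
\end{proof}

\subsection{Local approximations}

We next approximate $g$ by elements of $V$ on many small sets. The approximations will be so good that no single $p\in V$ can compete with them at more than polynomially many points. Put
\[
s=2m\,(3m^2M+8m^3).
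\]

\begin{Construction}
\label{cons:cells}
For $1\leq j\leq m$ and $S\subset Y$ let
\[
\delta_j(S)=\min_{p\in V}\ \max_{a\in S}\ \frac{|g(a)-p(a)|}{w_j(a)}.
\]
The minimum exists, being the distance to a subspace of a finite-dimensional normed space.

For each $j$ separately, choose an $s$-subset of $Y$ which minimizes $\delta_j$, remove it, and repeat until fewer than $s$ points remain. Call the chosen sets the \emph{$j$-cells}. Put $\delta_j(a)=\delta_j(S)$ if $a$ lies in the $j$-cell $S$, and $\delta_j(a)=\infty$ if $a$ is left over. Finally put
\[
\eta(a)=\min_{1\leq j\leq m}\ \delta_j(a)\,w_j(a).
\]
\end{Construction}

\begin{Lemma}
\label{lem:greedy}
For all $p\in V$, $1\leq j\leq m$ and $\gamma>0$, fewer than $s$ points $a$ satisfy both
\[
|g(a)-p(a)|\leq\gamma\,w_j(a)\qquad\text{and}\qquad\delta_j(a)>\gamma.
\]
\end{Lemma}

\begin{proof}
Suppose that $S$ is a set of $s$ such points, so that $\delta_j(S)\leq\gamma$. Some $j$-cell meets $S$; let $S'$ be the first one chosen. All of $S$ was available when $S'$ was chosen, so $\delta_j(S')\leq\gamma$. A point $a\in S\cap S'$ then has $\delta_j(a)\leq\gamma$, a contradiction.
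\end{proof}

\begin{Definition}
A point $a\in Y$ is \emph{$p$-close} if $|g(a)-p(a)|\leq8\eta(a)$.
\end{Definition}

\begin{Proposition}
\label{prop:close}
For every $p\in V$ there are at most $33mMs$ points which are $p$-close.
\end{Proposition}

\begin{proof}
Let $h=g-p$, and consider a $p$-shell with parameters $j,\gamma$. On it $h/w_j$ takes values in $(-2\gamma,2\gamma)$. Cover this interval by $32$ closed intervals of radius $\gamma/16$. If $h(a)/w_j(a)$ lies in the one with centre $\lambda$, then
\[
|g(a)-(p+\lambda w_j)(a)|\leq\tfrac{\gamma}{16}\,w_j(a).
\]
By Lemma~\ref{lem:greedy}, applied to each of the $32$ functions $p+\lambda w_j$, all but at most $32s$ points of the shell have $\delta_j(a)\leq\gamma/16$. At such a point
\[
8\eta(a)\leq\tfrac\gamma2\,w_j(a)<|h(a)|,
\]
so it is not $p$-close. By Lemma~\ref{lem:shells} the number of $p$-close points is at most $m+32mMs$.
\end{proof}

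\begin{Proposition}
\label{prop:blocks}
There are at least $|Y|/(2ms)-1$ pairwise disjoint sets $B\subset Y$, and functions $p_B\in V$, such that
\[
|B|\geq 3m^2M+8m^3\qquad\text{and}\qquad |g-p_B|\leq\eta\ \text{ on }B.
\]
\end{Proposition}

\begin{proof}
For some $j$, the set $Y'$ of points with $\eta(a)=\delta_j(a)w_j(a)$ has at least $|Y|/m$ elements. Call a $j$-cell \emph{rich} if it contains at least $s/(2m)$ points of $Y'$. There are at most $|Y|/s$ cells, so those which are not rich contain at most $|Y|/(2m)$ points of $Y'$ in total. Fewer than $s$ points lie in no cell. Hence there are at least $|Y|/(2ms)-1$ rich cells. For each rich cell $S$ take $B=S\cap Y'$, and let $p_B$ attain the minimum in the definition of $\delta_j(S)$.
\end{proof}

We call these sets \emph{blocks}. They need not be intervals.

\subsection{Proof of Theorem~\ref{thm:adjoin}}

Let $L=33mMs+mM$, which is bounded by a power of $n$. If $|Y|\geq2^{n^C}$ with $C$ large enough, there are enough blocks to apply Lemma~\ref{lem:centre} to the coefficient vectors of the $p_B$ in the basis $w_1,\ldots,w_m$. We obtain $p\in V$ and $L$ blocks with the following property. If we write
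\[
p_B-p=\sum_{j=1}^m\lambda_j(B)\,w_j,
\]
then for each $j$ the $L$ numbers $|\lambda_j(B)|$ are either all zero, or all positive with any two differing by a factor of at least $4$. We will find a $p$-separated set of size $M$, contradicting \eqref{eq:star}.

Put $h=g-p$, and discard the blocks which contain a $p$-close point. By Proposition~\ref{prop:close} at least $mM$ blocks remain. On a remaining block $B$ we have $|g-p_B|\leq\eta<|h|/8$, and so
\begin{equation}
\label{eq:resolved}
\tfrac78\,|h|<|p_B-p|<\tfrac98\,|h|\qquad\text{on }B.
\end{equation}
In particular the $\lambda_j(B)$ are not all zero. Say that $a\in B$ is \emph{$j$-dominant} if
\[
|\lambda_j(B)|\,w_j(a)\geq 8m\,|\lambda_i(B)|\,w_i(a)\qquad\text{for all }i\neq j.
\]

\begin{Claim}
Every remaining block has at least $3mM$ points which are $j$-dominant for one and the same $j$.
\end{Claim}

Indeed, let $i<j$ with $\lambda_i(B)\lambda_j(B)\neq0$. The ratio $|\lambda_j(B)|w_j/(|\lambda_i(B)|w_i)$ at least doubles from each point to the next. So it lies in $(1/(8m),8m)$ at no more than $7+2\log m\leq16m$ points. Over all pairs $i<j$ this excludes at most $8m^3$ points of $B$. At each of the other points, of which there are at least $3m^2M$, the largest term is dominant. The claim follows by the pigeonhole principle.

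Choose blocks $B_1,\ldots,B_M$ for which the claim holds with the same $j$. At a $j$-dominant point $a\in B_t$ the terms of $p_{B_t}-p$ other than the $j$-th add up to at most an eighth of it in absolute value. Together with \eqref{eq:resolved} this gives
\begin{equation}
\label{eq:size}
\tfrac79\,|\lambda_j(B_t)|\,w_j(a)<|h(a)|<\tfrac97\,|\lambda_j(B_t)|\,w_j(a).
\end{equation}

We now choose $j$-dominant points $a_t\in B_t$, one after another. However they are chosen, \eqref{eq:size} shows that the values of $|h|/w_j$ at two of them differ by a factor of at least $4\cdot(7/9)^2>2$.

It remains to separate the values of $|h|/w_i$ for $i\neq j$. Let $v$ be the value of $|h|/w_i$ at a point chosen earlier. If a $j$-dominant point $a\in B_t$ has $v/2<|h(a)|/w_i(a)<2v$, then by \eqref{eq:size}
\[
\tfrac7{18}\,v<|\lambda_j(B_t)|\,\frac{w_j(a)}{w_i(a)}<\tfrac{18}7\,v.
\]
The function $w_j/w_i$ is monotone and changes by a factor of at least $2$ from each point to the next, while $(18/7)^2<8$. So at most three points of $B_t$ satisfy this. Over all $i\neq j$ and all earlier points, fewer than $3mM$ points are forbidden, and by the claim we can choose $a_t$ to avoid them.

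The set $\{a_1,\ldots,a_M\}$ is then $p$-separated, which is the desired contradiction. \qed

\section{Ramsey numbers for sequences with a cyclic projection}
\label{sec:main}

\subsection{Main theorem}

\begin{Definition}
For $1\leq e<d$ let $R_{d,e}(k)$ be the least $N$ such that every generic sequence of length $N$ in $\RR^d$, whose projection to the first $e$ coordinates is cyclic, has a cyclic subsequence of length $k$.
\end{Definition}

\begin{Example}[$e=d-1$]
\label{ex:AB}
Consider $d+1$ points $(z_i,h_i)\in\RR^{d-1}\times\RR$, $0\leq i\leq d$, of such a sequence. Let $D_i$ be the determinant \eqref{eq:orientation} of the points $z_j$, $j\neq i$. All the $D_i$ have the same sign, and $\sum(-1)^iD_i\,(1,z_i)=0$. With $D=\sum_{i\text{ even}}D_i$, the projections of the even and the odd simplex therefore meet at $D^{-1}\sum_{i\text{ even}}D_iz_i$. The difference of their heights over this point is $D^{-1}\sum(-1)^iD_ih_i$. By expansion along the last row this is $(-1)^dD^{-1}$ times the determinant \eqref{eq:orientation} of the $d+1$ points. Thus
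\[
\AB^{(d)}(k)=R_{d,d-1}(k).
\]
\end{Example}

\begin{Theorem}
\label{thm:main}
Let $2\leq e<d$ and $r=d-e$. There are $c,C>0$, depending only on $d$, such that for all large $k$
\[
\twr_{\max(3,\,r+1)}(ck)\ \leq\ R_{d,e}(k)\ \leq\ \twr_{r+2}(k^C).
\]
\end{Theorem}

For $r=1$ the two heights agree, and Example~\ref{ex:AB} gives:

\begin{Corollary}
For every $d\geq3$ and all large $k$ we have $2^{2^{ck}}\leq\AB^{(d)}(k)\leq2^{2^{k^C}}$.
\end{Corollary}

For $r\geq2$ we do not know which of the heights $r+1$ and $r+2$ is closer to the truth.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The upper bound}

Take a generic sequence of length $N$ in $\RR^d$ with cyclic projection to $\RR^e$, and put $V_i=\Span(1,x_1,\ldots,x_i)$. A small perturbation changes no orientation in $\RR^d$ or in $\RR^e$, so we may assume that all of $V_e,\ldots,V_d$ are generic.

Let $F(n)=2^{n^{C_0}}$, where the integer $C_0$ is large enough for Theorems~\ref{thm:stretch} and~\ref{thm:adjoin} in all ranks up to $d$. Put
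\[
n_d=k\,\lceil\log(d+1)!\rceil,\qquad n_i=F(n_{i+1})\quad(e\leq i<d),
\]
and suppose that $N\geq F(n_e)$. By Theorem~\ref{thm:stretch} the cyclic system $V_e$ is stretched on $n_e$ points. If $V_i$ is stretched on $n_i$ points, then by Theorem~\ref{thm:adjoin} the system $V_{i+1}=V_i+\RR x_{i+1}$ is stretched on $n_{i+1}$ of them. Hence $V_d$ is stretched on $n_d$ points, and by Lemma~\ref{lem:stretchedcyclic} it is cyclic on $k$ of them.

The number $F(n_e)$ is obtained from $n_d=O(k)$ by $r+1$ applications of $F$, so it is at most $\twr_{r+2}(k^C)$.

\subsubsection{The lower bound}

We start from two known constructions.

\begin{Fact}[\cite{EM}]
\label{fact:EM}
For all large $k$ there is a set of $2^{2^{\Omega(k)}}$ points $(t,y)$ in the plane, with distinct values of $t$ and nonzero third divided differences, in which no $k$ points have all their third divided differences of the same sign.
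\end{Fact}

\begin{Fact}[\cite{BMP}]
\label{fact:BMP}
For every $D\geq2$ we have $\OT_D(k)\geq\twr_D(\Omega(k))$.
\end{Fact}

Order the points of Fact~\ref{fact:EM} by $t$ and send them to $(t,t^2,y)\in\RR^3$. The projection to $\RR^2$ is cyclic, and the determinant \eqref{eq:orientation} of four points is their third divided difference times a positive Vandermonde determinant. Therefore
\begin{equation}
\label{eq:lower1}
R_{3,2}(k)\geq\twr_3(\Omega(k)).
\end{equation}
Next, a generic sequence in $\RR^D$ may be perturbed so that its first coordinates are distinct. If its length is $N^2$, then by Lemma~\ref{lem:path} it has $N$ points whose first coordinates are strictly monotone, that is, cyclic in $\RR^1$. So $\OT_D(k)\leq R_{D,1}(k)^2$, and Fact~\ref{fact:BMP} gives
\begin{equation}
\label{eq:lower2}
R_{r+1,1}(k)\geq\twr_{r+1}(\Omega(k)).
\end{equation}

\begin{Lemma}
\label{lem:lift}
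For $1\leq e<d<k$ we have $R_{d+1,e+1}(k+1)\geq R_{d,e}(k)$.
\end{Lemma}

\begin{proof}
Let $p_1,\ldots,p_N$ be a generic sequence in $\RR^d$ with cyclic projection to $\RR^e$ and with no cyclic subsequence of length $k$. Put $P_a=\Lambda^a\,(1,p_a)\in\RR^{d+1}$. For $a<b$ the vector $\Lambda^{-b}(P_b-P_a)$ tends to $(1,p_b)$ as $\Lambda\to\infty$. So for large $\Lambda$ and all $a_0<\cdots<a_{d+1}$, the orientation of $P_{a_0},\ldots,P_{a_{d+1}}$ equals that of $p_{a_1},\ldots,p_{a_{d+1}}$. The same argument applies to the projections to $\RR^{e+1}$ and $\RR^e$.

Thus $P_1,\ldots,P_N$ is generic with cyclic projection to $\RR^{e+1}$. A cyclic subsequence of length $k+1$ would give, after dropping its first index, a cyclic subsequence of $p_1,\ldots,p_N$ of length $k$.
\end{proof}

For $r=1$ apply Lemma~\ref{lem:lift} to \eqref{eq:lower1} $e-2$ times, and for $r\geq2$ apply it to \eqref{eq:lower2} $e-1$ times. This gives the lower bound and completes the proof of Theorem~\ref{thm:main}. \qed

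\begin{appendices}

\section{Ramsey lemmas for pairs and triples}

\subsection{Paths}

The first lemma is the usual many-colour form of the Erd\H{o}s--Szekeres lemma on monotone subsequences.

\begin{Lemma}
\label{lem:path}
If the pairs of an ordered set of size $n^\kappa$ are coloured with $\kappa$ colours, then there are $a_1<\cdots<a_n$ such that all the pairs $(a_i,a_{i+1})$ have the same colour.
\end{Lemma}

\begin{proof}
Label each point by the vector which lists, for each colour, the number of points in the longest increasing path of that colour ending there. If $a<b$, the labels of $a$ and $b$ differ in the colour of $(a,b)$. There are only $(n-1)^\kappa$ labels with all entries less than $n$.
\end{proof}

\subsection{Monotone functions of triples}

The Ramsey numbers of arbitrary colourings of triples are too large for our purposes. The colourings which we need have a single exponential bound, like the colourings behind the cups and caps theorem \cite{ES} and the monotone paths of \cite{FPSS}.

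\begin{Definition}
\label{def:monotone}
An integer-valued function $\tau$ on the triples $a<b<c$ of an ordered set is \emph{monotone} if $\tau(a,b,c)\leq\tau(a',b',c')$ for any two such triples with $a'\leq a$, $b'\geq b$ and $c'\leq c$.
\end{Definition}

\begin{Lemma}
\label{lem:triples}
A monotone function with values in $\{0,\ldots,R\}$, on an ordered set with at least $n^{n^R}$ elements, is constant on the triples of some $n$-subset.
\end{Lemma}

\begin{proof}
The case $R=0$ is trivial. For $R\geq1$ put $K=n^{n^{R-1}}$, so that $n^{n^R}=K^n$. If $\tau<R$ on the triples of some $K$-subset, we finish by induction on $R$. So assume that every $K$-subset contains a triple with $\tau=R$.

We show by induction on $i$ that every set of at least $K^i$ points has an $i$-subset on which $\tau$ is identically $R$. This is vacuous for $i\leq2$. For $i\geq3$ choose $y_1<\cdots<y_K$ in the given set so that each interval $[y_j,y_{j+1}]$ contains at least $K^{i-1}$ of its points. Some triple has $\tau(y_u,y_j,y_v)=R$. By monotonicity,
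\[
\tau(y_u,b,c)=R\qquad\text{for all }y_j\leq b<c\leq y_{j+1}.
\]
By induction $[y_j,y_{j+1}]$ contains an $(i-1)$-subset on which $\tau$ is identically $R$, and we add $y_u$ to it.
\end{proof}

\begin{Corollary}
\label{cor:several}
Given finitely many nonnegative monotone functions whose sum is at most $R$, on an ordered set with at least $n^{n^R}$ elements, there is an $n$-subset on whose triples each of them is constant.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{lem:triples} to the sum. When one entry of a triple is moved, all the functions change weakly in the same direction. If the sum does not change, none of them does. Any two triples of the $n$-subset are connected by such moves.
\end{proof}

\subsection{Choosing a centre}

\begin{Lemma}
\label{lem:centre}
For every $m$ there is $C$ with the following property. Given $L\geq2$ and a list of at least $2^{L^C}$ vectors $x\in\RR^m$, there are $o\in\RR^m$ and $L$ members of the list such that, for each $j$, the $L$ numbers $|x_j-o_j|$ are either all zero, or all positive with any two differing by a factor of at least $4$.
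\end{Lemma}

\begin{proof}
Order the list arbitrarily, and put $n=2L+2$. Colour each pair by the vector of signs of its difference, using $3^m$ colours. For large $C$, Lemma~\ref{lem:path} gives a sublist of length $n^{n^m}$ along which each coordinate is constant or strictly monotone.

On this sublist put $\tau_j(a,b,c)=1$ if $|x_j(b)-x_j(a)|\geq|x_j(c)-x_j(b)|$, and $\tau_j(a,b,c)=0$ otherwise. These functions are monotone. By Corollary~\ref{cor:several} we may pass to vectors $x(0),\ldots,x(2L+1)$ on which each $\tau_j$ is constant.

If the $j$-th coordinate is constant, let $o_j$ be its value. Otherwise, if $\tau_j=1$, put $o_j=x_j(2L+1)$; then $|x_j(a)-o_j|\geq2|x_j(b)-o_j|>0$ for $a<b\leq2L$. If $\tau_j=0$, put $o_j=x_j(0)$; then $|x_j(b)-o_j|\geq2|x_j(a)-o_j|>0$ for $1\leq a<b$. The vectors $x(2),x(4),\ldots,x(2L)$ have the required property.
\end{proof}

\section{Dominant diagonal criterion}

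The following criterion is of a kind familiar in the theory of totally positive matrices.

\begin{Lemma}
\label{lem:dominant}
Let $A$ be an $n\times n$ matrix with positive entries such that
\[
A_{ii}A_{jl}\geq n!\,A_{il}A_{ji}\qquad\text{whenever $j>i$ and $l>i$.}
\]
Then $\det A>0$.
\end{Lemma}

\begin{proof}
For a permutation $\sigma$ put $A_\sigma=\prod_iA_{i\sigma(i)}$. Suppose that $\sigma\neq\mathrm{id}$. Let $i$ be the least index which it moves, and put $l=\sigma(i)$ and $j=\sigma^{-1}(i)$, so that $j,l>i$. Define $\sigma'$ by $\sigma'(i)=i$, $\sigma'(j)=l$, and $\sigma'=\sigma$ elsewhere. Then $A_{\sigma'}\geq n!\,A_\sigma$, and $\sigma'$ has more fixed points than $\sigma$. Repeating this gives $A_{\mathrm{id}}\geq n!\,A_\sigma$. Hence
\[
\det A\geq A_{\mathrm{id}}\left(1-\frac{n!-1}{n!}\right)>0.\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
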